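\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\L{\mathbb{L}}
\def\N{\mathbb{N}}
\def\cR{\mathcal{R}}
\def\Sch{{\rm Sch}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\newenvironment{proof}{\rm \trivlist \item[\hskip \labelsep{\it
Proof}:]}{\par\nopagebreak \hfill $\Box$ \endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{\textwidth}{1.5pt}\vspace{0.5cm}

{\large\sc Hypersurfaces in $\H^{n+1}$ seen from their own points:\\[0.3cm]
the Christoffel and Nirenberg problems}\\ \vspace{0.3cm}
\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Keywords: Christoffel problem, Nirenberg problem, horospherical support
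function, visual metric, Schouten tensor.

\begin{abstract}
Our first objective is a short proof of the theorem of Espinar, G\'alvez and
Mira that identifies the Christoffel problem in $\H^{n+1}$ with the Nirenberg
problem on $\S^n$. When the origin is placed at a point of the hypersurface, the
logarithm of the support function has a double zero there, and the eigenvalues
of its Hessian are the hyperbolic curvature radii. The Nirenberg equation at
that point is then the desired identity, so neither a Gauss equation nor a
computation of the fundamental forms is needed. Our second objective is to
deduce from the same observation the correspondence between the curvature radii
and the Schouten tensor.
\end{abstract}

\section{Introduction}

Christoffel's classical problem asks for a convex hypersurface of $\R^{n+1}$
whose mean curvature radius is a given function of the unit normal. Espinar,
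G\'alvez and Mira \cite{EGM} found its hyperbolic counterpart: \emph{given
$C:\S^n\to\R_+$, is there a hypersurface $\phi:\S^n\to\H^{n+1}$, with principal
curvatures $\kappa_i<1$ and parametrized by its hyperbolic Gauss map, on which
the numbers $1/(1-\kappa_i)$ have mean $C$?} Their main theorem
\cite[Theorem 15]{EGM} shows that, up to dilations, the substitution
\begin{equation}\label{SC}
S=n(n-1)(1-2C)
\end{equation}
turns this question into the Nirenberg problem: \emph{is $S$ the scalar
curvature of a conformal metric on $\S^n$?} We give here a simpler proof of that
theorem, in both directions and for all $n\geq 2$.

We know of three earlier routes to \eqref{SC}. The first one finds the curvature
of the horospherical metric from a Gauss equation and then contracts. This is
done in \cite[Section 4]{EGM} for a submanifold of codimension two in Minkowski
space, by Liu, Umehara and Yamada \cite{LUY} for fronts in the light cone, and
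by Bridgeman and Bromberg \cite{BB} and Quinn \cite{Qui} through the
Gauss--Codazzi equations at infinity. The second route differentiates the
explicit parametrization of the hypersurface by its support function, and
compares the result with the formulas of conformal geometry. It goes back to
Epstein \cite{Eps}, and is followed in \cite[Section 5]{EGM} and, for h-convex
hypersurfaces, in \cite{ACW,LX}. The third one, due to Bonini, Espinar and Qing
\cite{BEQ}, uses the Fefferman--Graham expansion.

Our proof replaces these computations by a choice of origin. The horospherical
metric does not depend on the origin of $\H^{n+1}$, but each origin writes it as
$e^{2w}$ times a round metric, and so provides one Nirenberg equation for it. If
the origin is $\phi(x)$, then $w$ and $dw$ vanish at $x$, all the nonlinear terms
of the equation disappear there, and what remains is \eqref{SC}. For the
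converse, the positivity of one quadratic form gives the regularity, the
horospherical convexity and the correct orientation at the same time. The only
curvature formula in the proof is the Nirenberg equation itself.

Several ingredients are known. Epstein \cite{Eps} described the hypersurface as
an envelope of horospheres, and $\phi(x)$ as the point whose visual metric
agrees to first order at $x$ with the given conformal metric (see also
\cite[Section 3]{Dum}). This is the closest earlier idea, and our Lemma
\ref{key} adds the second order term to it. Normalizing at a point by a M\"obius
transformation is also a familiar device in the study of the Schwarzian
derivative. Equations \eqref{contact} below are the usual duality with the light
cone, and the form $\la d\phi,d\psi\ra$ belongs to the same circle of ideas, see
\cite{Sch,EGM,LUY}. None of the theorems below is new; the contribution is the
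argument.

Sections 2 and 3 contain the definitions and the lemma on the change of origin.
The main theorem is proved in Section 4. Section 5, which is not needed for that
proof, treats the Schouten tensor. Results of \cite{EGM} are numbered as in its
arXiv version of June 2007, and none of them is used in our proofs.

\section{The hyperbolic Gauss map}

Throughout, $n\geq 2$, all maps are smooth, and $g_0$ is the metric of the unit
sphere $\S^n\subset\R^{n+1}$. Let $\L^{n+2}=\R\times\R^{n+1}$ carry the product
$\la\,,\ra=-dp_0^2+dp_1^2+\cdots+dp_{n+1}^2$, and put
$$\H^{n+1}=\{p:\la p,p\ra=-1,\ p_0>0\},\qquad
\N_+^{n+1}=\{p:\la p,p\ra=0,\ p_0>0\}.$$

\subsection*{The horospherical metric}

Any map $\psi:M^n\to\N_+^{n+1}$ can be written as $\psi=e^{\rho}(1,G)$ with
$G:M^n\to\S^n$. As $(1,G)$ is null and orthogonal to $(0,dG)$, we have
\begin{equation}\label{metric}
\la d\psi,d\psi\ra=e^{2\rho}\,G^*g_0 .
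\end{equation}
An immersion $\phi:M^n\to\H^{n+1}$ oriented by a unit normal $\eta$ determines
such a map, its \emph{light cone map} $\psi=\phi+\eta$. In this case $G$,
$e^\rho$ and $g_\infty=\la d\psi,d\psi\ra$ are called the \emph{hyperbolic Gauss
map}, the \emph{support function} and the \emph{horospherical metric} of $\phi$.
The pair $(\phi,\psi)$ satisfies
\begin{equation}\label{contact}
\la\phi,\phi\ra=-1,\qquad \la\phi,\psi\ra=-1,\qquad \la\phi,d\psi\ra=0,
\end{equation}
because the second equation makes the third one equivalent to
$\la d\phi,\psi\ra=0$.

Conversely, let $\phi:M^n\to\L^{n+2}$ and $\psi:M^n\to\N_+^{n+1}$ satisfy
\eqref{contact}. Then $\phi$ takes values in $\H^{n+1}$, since
$\la\phi,\psi\ra<0$ selects the upper sheet, and $\psi-\phi$ is a unit vector
orthogonal to $\phi$ and $d\phi$. So if $\phi$ is an immersion, it has an
orientation whose light cone map is $\psi$.

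\subsection*{Changing the origin}

Recall that at a critical point the Hessian of a function is the matrix of its
second partial derivatives in any chart, whatever the metric.

\begin{lem}\label{key}
Let $\phi:M^n\to\H^{n+1}$ and $\psi:M^n\to\N_+^{n+1}$ satisfy \eqref{contact},
with $g=\la d\psi,d\psi\ra$ positive definite. Fix $x\in M^n$, and define
$w:M^n\to\R$ by $e^{w}=-\la\phi(x),\psi\ra$. Then $\hat g=e^{-2w}g$ is locally
isometric to $g_0$, and at the point $x$
\begin{equation}\label{jet}
w=0,\qquad dw=0,\qquad \nabla^2w=\la d\phi,d\psi\ra .
\end{equation}
\end{lem}

\begin{proof}
The statement involves only Lorentzian products, so we may choose orthonormal
coordinates of $\L^{n+2}$ in which $\phi(x)=(1,0,\dots,0)$. In them
$\psi=e^w(1,\hat G)$ for some $\hat G:M^n\to\S^n$, and \eqref{metric} reads
$\hat g=\hat G^*g_0$. Hence $\hat G$ is a local isometry.

The last two equations of \eqref{contact} say that $e^w=1$ and $d(e^w)=0$ at
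$x$. Differentiating $\la\phi,\partial_j\psi\ra=0$, we get at $x$
$$\partial_i\partial_jw=\partial_i\partial_j(e^w)
=-\la\phi,\partial_i\partial_j\psi\ra=\la\partial_i\phi,\partial_j\psi\ra .$$
\end{proof}

The metric $\hat g$ is the visual metric from the point $\phi(x)$, pulled back
to $M^n$ by the hyperbolic Gauss map.

\section{The Christoffel problem in $\H^{n+1}$}

\subsection*{The hyperbolic curvature radii}

Let $\phi$ be an oriented hypersurface, and let $e_1,\dots,e_n$ be orthonormal
principal directions at a point, so that $d\eta(e_i)=-\kappa_i\,d\phi(e_i)$.
Then $d\psi(e_i)=(1-\kappa_i)\,d\phi(e_i)$, and therefore
$$\la d\phi(e_i),d\psi(e_j)\ra=(1-\kappa_i)\,\delta_{ij},\qquad
g_\infty(e_i,e_j)=(1-\kappa_i)^2\,\delta_{ij}.$$
When all $\kappa_i<1$, the \emph{hyperbolic curvature radii} are defined as
$\cR_i=1/(1-\kappa_i)$. The two formulas above prove the following.

\begin{lem}\label{radii}
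The form $\la d\phi,d\psi\ra$ is positive definite if and only if all
$\kappa_i<1$. In that case $g_\infty$ is Riemannian, and $\la d\phi,d\psi\ra$
has eigenvalues $\cR_i$ and eigenvectors $e_i$ with respect to $g_\infty$.
\end{lem}

\subsection*{Formulation of the problem}

In the terminology of \cite{EGM}, a compact oriented immersed hypersurface with
all $\kappa_i<1$ is a \emph{canonically oriented horospherical ovaloid}. A
\emph{solution of the Christoffel problem} for $C:\S^n\to\R_+$ is such a
hypersurface $\phi:\S^n\to\H^{n+1}$ with
$$G(x)=x\qquad\text{and}\qquad \frac1n\sum_{i=1}^n\cR_i(x)=C(x)
\qquad\text{for all }x\in\S^n .$$

A \emph{solution of the Nirenberg problem} for $S:\S^n\to\R$ is a metric
$e^{2\rho}g_0$ with scalar curvature $S$. By the standard formula for a
conformal change \cite[Theorem 1.159]{Bes}, this means that $\rho$ solves the
\emph{Nirenberg equation}
\begin{equation}\label{nir}
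e^{2\rho}S=n(n-1)-2(n-1)\Delta\rho-(n-1)(n-2)\|\nabla\rho\|^2 ,
\end{equation}
where $\Delta={\rm tr}\,\nabla^2$, the gradient and the norm are those of $g_0$.
The formula is local, so it holds with any metric locally isometric to $g_0$ in
the place of $g_0$.

\section{Solution of the Christoffel problem}

\subsection*{A representation formula}

To recover $\phi$ from $\psi$ it is enough to solve \eqref{contact} at each
point. This gives the formula of \cite[Theorem 13]{EGM}.

\begin{lem}\label{rep}
Let $\rho:\S^n\to\R$ and $\psi=e^\rho(1,x)$. The only solution $\phi$ of
\eqref{contact} is
\begin{equation}\label{repfor}
\phi=\frac12\Big(1+e^{-2\rho}\big(1+\|\nabla\rho\|^2\big)\Big)\psi
+e^{-\rho}(0,-x+\nabla\rho).
\end{equation}
\end{lem}

\begin{proof}
We have $d\psi(v)=d\rho(v)\psi+e^\rho(0,v)$ for $v\in T_x\S^n$. Hence
$\xi=e^{-\rho}(0,-x+\nabla\rho)$ solves the two linear equations
$\la\xi,\psi\ra=-1$, $\la\xi,d\psi\ra=0$. As $\psi$ and the vectors $d\psi(v)$
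span the hyperplane $\psi^\perp$, their general solution is $\phi=\xi+a\psi$.
The remaining equation reads $\la\xi,\xi\ra-2a=-1$, and gives \eqref{repfor}.
\end{proof}

\subsection*{The equivalence with the Nirenberg problem}

\begin{teo}[Espinar--G\'alvez--Mira]\label{main}
If $\phi:\S^n\to\H^{n+1}$ solves the Christoffel problem for $C$, then its
horospherical metric solves the Nirenberg problem for $S=n(n-1)(1-2C)$.

In the other direction, suppose that $g=e^{2\rho}g_0$ solves the Nirenberg
problem for $S$, and for $\tau>0$ put
\begin{equation}\label{phitau}
\phi_\tau=\frac{\tau}{2}\,e^\rho\left(1+\frac{e^{-2\rho}}{\tau^2}
\big(1+\|\nabla\rho\|^2\big)\right)(1,x)
+\frac{e^{-\rho}}{\tau}\,(0,-x+\nabla\rho).
\end{equation}
There is $\tau_0>0$ such that, whenever $\tau\geq\tau_0$, the map $\phi_\tau$
solves the Christoffel problem for
\begin{equation}\label{Ctau}
C_\tau=\frac12\left(1-\frac{S}{\tau^2\,n(n-1)}\right)
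\end{equation}
and has horospherical metric $\tau^2g$.
\end{teo}

\begin{remark}
The exact range of admissible values of $\tau$ is given in Corollary \ref{gen}.
\end{remark}

\begin{proof}
Let $\phi$ solve the Christoffel problem. As $G(x)=x$, the metric $g_\infty$ is
conformal to $g_0$ by \eqref{metric}. Fix $x\in\S^n$, write
$g_\infty=e^{2w}\hat g$ as in Lemma \ref{key}, and apply \eqref{nir} to
$(\hat g,w)$ in the place of $(g_0,\rho)$. At $x$ we have $w=0$, $dw=0$ and
$\hat g=g_\infty$, while $\Delta^{\hat g}w=\sum_i\cR_i=nC$ by \eqref{jet} and
Lemma \ref{radii}. So the scalar curvature of $g_\infty$ at $x$ is
$$n(n-1)-2(n-1)\,nC(x),$$
which is the first assertion.

For the converse, let $\psi=e^\rho(1,x)$ and $\psi_\tau=\tau\psi$. Lemma
\ref{rep}, applied to $\rho+\log\tau$, shows that $(\phi_\tau,\psi_\tau)$
satisfies \eqref{contact}. By \eqref{phitau}, the map
$\zeta=\tau\phi_\tau-\frac{\tau^2}{2}\psi$ does not depend on $\tau$, and
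$$\la d\phi_\tau,d\psi_\tau\ra=\la d(\tau\phi_\tau),d\psi\ra
=\frac{\tau^2}{2}\,g+\la d\zeta,d\psi\ra .$$
Since $\S^n$ is compact, there is $\tau_0>0$ such that this form is positive
definite everywhere for all $\tau\geq\tau_0$. For these $\tau$ the differential
$d\phi_\tau$ has no kernel, so $\phi_\tau$ is an immersion into $\H^{n+1}$ with
light cone map $\psi_\tau$. Thus its hyperbolic Gauss map is $G(x)=x$, its
horospherical metric is $\tau^2g$, and all $\kappa_i<1$ by Lemma \ref{radii}.
Finally, $\tau^2g$ has scalar curvature $S/\tau^2$, so by the first assertion
the mean of the radii of $\phi_\tau$ is \eqref{Ctau}.
\end{proof}

\section{Generalized Christoffel problems}

Only the trace of the Hessian in \eqref{jet} has been used so far. The whole
Hessian gives the Schouten tensor. For $g=e^{2\rho}g_0$ this tensor is
\begin{equation}\label{sch}
\Sch_g=-\nabla^2\rho+d\rho\otimes d\rho
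+\frac12\big(1-\|\nabla\rho\|^2\big)\,g_0 .
\end{equation}
If $n>2$, this is the usual expression of
$\frac{1}{n-2}\big({\rm Ric}_g-\frac{S}{2(n-1)}\,g\big)$ for a conformal metric.
If $n=2$, it is the definition adopted in \cite{EGM}. We denote by
$\lambda_1,\dots,\lambda_n$ the eigenvalues of $\Sch_g$ with respect to $g$.

\begin{teo}\label{schouten}
Let $g=e^{2\rho}g_0$ be a conformal metric on $\S^n$, and let $\psi$, $\phi$ be
as in Lemma \ref{rep}. Then, whether or not $\phi$ is an immersion,
$$\la d\phi,d\psi\ra=\frac12\,g-\Sch_g .$$
\end{teo}

\begin{proof}
Fix $x$ and take $\hat g=e^{2(\rho-w)}g_0$ from Lemma \ref{key}. By \eqref{jet}
and \eqref{sch}, at $x$ we have $\hat g=g$ and
$\Sch_{\hat g}=\Sch_g+\la d\phi,d\psi\ra$. It remains to see that
$\Sch_{\hat g}=\frac12\hat g$. For $n>2$ this holds because $\hat g$ has constant
curvature one. The following check covers $n=2$ as well. Write
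$\phi(x)=(a,b)\in\R\times\R^{n+1}$. Then $\hat g=\ell^{-2}g_0$ with
$\ell(y)=a-\la b,y\ra$. Since $\nabla^2\ell=(a-\ell)g_0$ and
$\|\nabla\ell\|^2=\|b\|^2-(a-\ell)^2$, formula \eqref{sch} gives
$$\Sch_{\hat g}=\frac{\nabla^2\ell}{\ell}
+\frac{\ell^2-\|\nabla\ell\|^2}{2\ell^2}\,g_0
=\frac{a^2-\|b\|^2}{2\ell^2}\,g_0=\frac12\,\hat g .$$
\end{proof}

The next statement, together with Theorem \ref{main}, contains
\cite[Corollaries 23, 24 and 27]{EGM}.

\begin{cor}\label{gen}
The assignment $\phi\mapsto g_\infty$ is a bijection from the canonically
oriented horospherical ovaloids with $G(x)=x$ onto the conformal metrics on
$\S^n$ with all $\lambda_i<1/2$, and its inverse is \eqref{repfor}. The principal
directions of $\phi$ are the eigendirections of $\Sch_{g_\infty}$, and
$$\cR_i=\frac12-\lambda_i .$$
So prescribing a function $\mathcal{F}(\cR_1,\dots,\cR_n)$ amounts to
prescribing $\mathcal{F}(\frac12-\lambda_1,\dots,\frac12-\lambda_n)$ among these
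metrics. Moreover, for any conformal metric $g$, the map \eqref{phitau} solves
the Christoffel problem exactly for those $\tau>0$ with
$\tau^2>2\max_{i,x}\lambda_i(x)$.
\end{cor}

\begin{proof}
If $\phi$ is such an ovaloid, then $g_\infty$ determines $\psi$, and hence
$\phi$ by Lemma \ref{rep}. Lemma \ref{radii} and Theorem \ref{schouten} give
$\frac12-\lambda_i=\cR_i>0$, with the same eigendirections. Conversely, if all
$\lambda_i<1/2$, then $\la d\phi,d\psi\ra$ is positive definite for the map
\eqref{repfor}. This map is therefore an immersion with light cone map $\psi$,
and all $\kappa_i<1$ by Lemma \ref{radii}.

For the last assertion, note that $\phi_\tau$ is the map \eqref{repfor} of the
metric $\tau^2g$, and of no other, since
$\la\phi_\tau,(1,x)\ra=-e^{-\rho}/\tau$. By \eqref{sch}, the Schouten
eigenvalues of $\tau^2g$ are $\lambda_i/\tau^2$.
\end{proof}

\noindent{\bf A closing remark:} the Euclidean Christoffel equation
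$\Delta h+nh=\sum_iR_i$, for the support function $h$ and the curvature radii
$R_i$, can be read in the same way. Its left side does not depend on the origin,
and when the origin is the point under study, $h$ has a double zero whose
Hessian has eigenvalues $R_i$. In $\H^{n+1}$ the expression that does not depend
on the origin is the scalar curvature of $e^{2\rho}g_0$, and this is why the
Nirenberg equation takes the place of the linear one.

\end{document}
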